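\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remas}[theo]{Remarks}

\begin{document}

\title[Rank jump]{Division by two and the jump of the Mordell--Weil rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\to U$ be an abelian scheme over a smooth variety defined over a number field. Colliot-Th\'el\`ene showed that if $X$, or a suitable variety mapping to $X$, has enough rational points, then many fibres have larger rank than the generic fibre. His proof goes through N\'eron's specialization theorem, and so depends on the Mordell--Weil--N\'eron theorem. We prove the full statement without either result, and without heights. The place of finite generation is taken by the fact that no nonzero $2$-adic integer can be halved indefinitely.
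\end{abstract}

\maketitle

\section{Introduction}

Let $\pi:X\to U$ be an abelian scheme of relative dimension $d\geq1$, whose base is a smooth, geometrically integral variety of positive dimension over a number field $k$. Write $X_\eta$ for the generic fibre and $r$ for the rank of $X_\eta(k(U))$, and put
\[
\cR=\{m\in U(k):\ \operatorname{rank}X_m(k)\geq r+1\}.
\]

After work of Billard \cite{B}, Salgado \cite{S} and Hindry--Salgado \cite{HS} on families over a curve, Colliot-Th\'el\`ene \cite[Th\'eor\`eme 3.3]{CT} obtained a general theorem on the size of $\cR$. The purpose of this note is to simplify its proof. All eight of its assertions are stated and proved below as Theorem \ref{main}. They include the following cases.

\begin{theo}\label{intro}
If $X$ is $k$-unirational, then $\cR$ is Zariski dense in $U$. If $X(k)$ is not thin, then neither is $\cR$. If $X$ is $k$-rational, then $\cR$ is dense in $\prod_vU(k_v)$.
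\end{theo}

The argument of \cite{CT} pulls the family back to a variety $W$ mapping to $X$, over which it acquires one more independent section. N\'eron's specialization theorem \cite{N}, in the form proved by Serre \cite[\S11.1]{SMW}, then carries the extra rank to the fibres outside a thin set. As is pointed out in \cite[\S2]{CT}, that theorem rests on the finite generation of the group of sections over $W$. This is the Mordell--Weil--N\'eron theorem, the deepest ingredient of the proof.

We keep the extra section, and we keep N\'eron's device of dividing sections. What we remove is finite generation. Let $\Gamma$ be the group of sections having a nonzero multiple in the span of the $r+1$ given ones. Two properties of $\Gamma$ suffice, and each is proved in a few lines.

\smallskip
$\bullet$ The quotient $\Gamma/2\Gamma$ is finite, because $\Gamma$ has rank $r+1$ by construction and has finite $2$-torsion.

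$\bullet$ A subgroup $N\subset\Gamma$ with $N=2N$ is torsion, because $k(W)$ embeds in a $2$-adic field.
\smallskip

The first property shows that, outside a thin set, the kernel $N$ of specialization satisfies $N=2N$. The second then shows that no rank is lost.

Thus the assertions on thinness and Zariski density use only two facts about abelian varieties: multiplication by a nonzero integer is finite \'etale, and the group of $2$-adic points is a compact commutative Lie group. The assertions on approximation also use the Lang--Weil estimate, as they do in \cite{CT} by way of \cite{SGT}. The Mordell--Weil--N\'eron theorem is the reason why the number $r$ in the statement is finite, but it plays no part in the proof, which applies to any $r$ independent points of $X_\eta(k(U))$.

In \S\ref{background} we prove the two known lemmas on thin sets that we need. The theorem is proved in \S\ref{jump}, and Remarks \ref{credits} compare the proof with earlier ones. In \S\ref{appl} we recover the specialization theorem itself.

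\section{Background}\label{background}

Throughout, $k$ is a number field and $\Omega$ is its set of places. In this section $V$ is a smooth, geometrically integral $k$-variety of dimension $n\geq1$.

A set $T\subset V(k)$ is \emph{thin} if there are a dense open $V^\circ\subset V$ and finitely many connected finite \'etale covers $f_j:Z_j\to V^\circ$, each of degree at least $2$, such that
\[
T\cap V^\circ(k)\subset\bigcup_jf_j(Z_j(k)).
\]
This agrees with Serre's definition \cite[\S3.1]{SGT}, since in characteristic zero a generically finite dominant morphism of integral varieties is finite \'etale over a dense open set. Finite unions of thin sets are thin, and so are sets that are not Zariski dense.

\begin{lem}\label{pullback}
Let $\psi:W\to V$ be a dominant morphism of smooth, geometrically integral $k$-varieties, with geometrically integral generic fibre. The preimage in $W(k)$ of a thin subset of $V(k)$ is thin.
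\end{lem}

\begin{proof}
Pull the covers $Z_j$ back to $\psi^{-1}(V^\circ)$. Their degrees do not change. They remain connected because, by hypothesis, $k(Z_j)\otimes_{k(V)}k(W)$ is a field.
\end{proof}

Assume now that $V(k)\neq\emptyset$. For $\Sigma\subset\Omega$, give $V_\Sigma=\prod_{v\in\Sigma}V(k_v)$ the product topology, and map $V(k)$ to it diagonally. We consider three properties.

\smallskip
(WA) \emph{Weak approximation}: $V(k)$ is dense in $V_\Omega$.

(OWA) \emph{Open weak approximation}: the closure of $V(k)$ in $V_\Omega$ is open.

(WWA) \emph{Weak weak approximation}: $V(k)$ is dense in $V_\Sigma$ for some cofinite $\Sigma\subset\Omega$.
\smallskip

Each implies the next, and $k$-rational varieties satisfy (WA). We shall use two consequences of the implicit function theorem: smooth morphisms are open on $k_v$-points, and $V^\circ(k_v)$ is dense in $V(k_v)$ for every dense Zariski open $V^\circ\subset V$.

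We also use the Lang--Weil estimate \cite{LW}. Let $\F_v$ be the residue field at a finite place $v$, and let $q_v$ be its cardinality. Then a fixed integral model of a geometrically integral variety of dimension $n$ over a number field has $q_v^n+O(q_v^{n-1/2})$ points over $\F_v$.

\begin{lem}\label{approx}
Let $T\subset V(k)$ be thin, and let $\Sigma\subset\Omega$ be cofinite. If the closure of $V(k)$ in $V_\Sigma$ is open, then $V(k)\setminus T$ has the same closure.
\end{lem}

\begin{proof}
The difference of the two closures is open in $V_\Sigma$ and lies in the closure of $T$. So it suffices to show that $T$ is nowhere dense. This property is stable under finite unions. It holds for any subset of $V(k)$ that fails to be dense in $V(k_v)$ for infinitely many $v$, since a basic open set restricts only finitely many coordinates.

The set $V(k)\setminus V^\circ(k)$ is of this kind, as it misses every $V^\circ(k_v)$. It remains to treat $f(Z(k))$, where $f:Z\to V^\circ$ is a connected finite \'etale cover of degree $e\geq2$. We may assume $Z(k)\neq\emptyset$, and then $Z$ is geometrically integral.

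Let $Z'$ be the complement of the diagonal in $Z\times_{V^\circ}Z$. It is nonempty and of pure dimension $n$. Spread $f$ out to a finite \'etale morphism of smooth schemes over a ring of $S$-integers. Let $v$ run through the infinitely many finite places that split completely in a number field over which some geometric component of $Z'$ is defined. By Lang--Weil,
\[
|V^\circ(\F_v)|\sim q_v^n,\qquad |Z(\F_v)|\sim q_v^n,\qquad |Z'(\F_v)|\geq(1+o(1))\,q_v^n .
\]
For $y\in V^\circ(\F_v)$, let $a_y\leq e$ be the number of its preimages in $Z(\F_v)$. If all $a_y$ are positive, then
\[
|Z'(\F_v)|=\sum_ya_y(a_y-1)\leq e\sum_y(a_y-1)=e\bigl(|Z(\F_v)|-|V^\circ(\F_v)|\bigr),
\]
which is impossible for $q_v$ large. So some $a_y$ is zero. By Hensel's lemma, the integral points reducing to this $y$ form a nonempty open subset of $V(k_v)$. None of them lifts to $Z(k_v)$, since a lift would be integral by the finiteness of $f$. Hence $f(Z(k))$ is not dense in $V(k_v)$.
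\end{proof}

In particular, (WWA) implies that $V(k)$ is not thin.

\section{Rank jump}\label{jump}

The following lemma is our substitute for the Mordell--Weil--N\'eron theorem.

\begin{lem}\label{key}
Let $A$ be an abelian variety over a finitely generated extension $L$ of $\Q$. Every subgroup $N\subset A(L)$ with $N=2N$ is torsion.
\end{lem}

\begin{proof}
Since $\Q_2$ has infinite transcendence degree over $\Q$, the field $L$ embeds in a finite extension $F$ of $\Q_2$. The compact commutative $2$-adic Lie group $A(F)$ has a subgroup of some finite index $c$ which the logarithm identifies with $\Z_2^s$ for some $s$ \cite[Theorem 7]{Mat}. Then $cN=2^icN\subset2^i\Z_2^s$ for all $i$, so $cN=0$.
\end{proof}

Let $\pi:X\to U$, $d$, $r$ and $\cR$ be as in the introduction. Let $W$ be a smooth, geometrically integral $k$-variety with a $k$-point, let $g:W\to X$ be a $k$-morphism, and put $\psi=\pi\circ g$. We assume:

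\smallskip
$(*)$ \emph{The Zariski closure of $g(W)$ dominates $U$, and its generic fibre over $U$ has dimension at least $1$.}
\smallskip

This holds whenever $g$ is dominant, for instance when $W=X$ and $g$ is the identity.

\begin{prop}\label{thin}
Under $(*)$, the set $\cS=\{t\in W(k):\psi(t)\in\cR\}$ has thin complement in $W(k)$.
\end{prop}

\begin{proof}
Choose independent points $P_1,\dots,P_r\in X_\eta(k(U))$. After shrinking $U$, and replacing $X$ and $W$ by its preimages, we may assume that they are sections of $\pi$. Let $X(W)$ be the group of $U$-morphisms $W\to X$. It is a subgroup of $X_\eta(k(W))$, and each $t\in W(k)$ gives an evaluation homomorphism $X(W)\to X_{\psi(t)}(k)$.

\smallskip
\emph{Step 1: the extra section.} The elements $g,P_1\psi,\dots,P_r\psi$ of $X(W)$ are independent. Indeed, suppose that $ag=P\psi$ with $P=\sum a_iP_i$. If $a\neq0$, then $g(W)$ lies in the closed set $[a]^{-1}(P(U))$, which is finite over $U$. This contradicts $(*)$. So $a=0$, and then $P=0$ because $\psi$ is dominant. Let $\Lambda\simeq\Z^{r+1}$ be the group generated by these elements.

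\smallskip
\emph{Step 2: the thin set.} Let $\Gamma\subset X(W)$ be the group of elements having a nonzero integer multiple in $\Lambda$, that is, the preimage of the torsion of $X(W)/\Lambda$. Every finitely generated subgroup $H\subset\Gamma$ satisfies
\[
|H/2H|=2^{\operatorname{rank}H}\,|H[2]|\leq2^{r+1+2d}.
\]
Any finite set of classes in $\Gamma/2\Gamma$ comes from such an $H$, so $\Gamma/2\Gamma$ obeys the same bound. For $Q$ in a finite set of representatives of $\Gamma/2\Gamma$, put
\[
Z_Q=\{(w,x)\in W\times_UX:\ 2x=Q(w)\}.
\]
This is a finite \'etale cover of $W$, being a pullback of $[2]:X\to X$. Let $T\subset W(k)$ be the set of points that lift to a $k$-point on a connected component of degree at least $2$ of some $Z_Q$. It is thin by definition.

\smallskip
\emph{Step 3: division by two.} Let $t\in W(k)\setminus T$, and let $N=\{\gamma\in\Gamma:\gamma(t)=0\}$. Given $\gamma\in N$, write $\gamma=Q-2\delta$, with $Q$ one of the representatives and $\delta\in\Gamma$. Then $(t,\delta(t))$ is a $k$-point of $Z_Q$. As $t\notin T$, the component through this point has degree $1$. It is therefore the graph of some $\delta'\in X(W)$, with
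\[
2\delta'=Q,\qquad\delta'(t)=\delta(t).
\]
The first equality gives $\delta'\in\Gamma$ and $\gamma=2(\delta'-\delta)$. The second gives $\delta'-\delta\in N$. Thus $N=2N$, and $N$ is torsion by Lemma \ref{key}. Hence $\Lambda$ injects into $X_{\psi(t)}(k)$, and $t\in\cS$.
\end{proof}

We keep the labels of \cite{CT}. The possible hypotheses are numbered as follows.
\begin{center}
\begin{tabular}{c|ccccc}
 & $k$-rational & (WA) & (OWA) & (WWA) & $k$-points not thin\\ \hline
$W$ & (1) & (2) & (3) & (4) & (5)\\
$X$ &     & (6) & (7) & (8) & (9)
\end{tabular}
\end{center}
The possible conclusions are these.
\begin{itemize}
\item[(a)] $\cR$ is dense in $U_\Omega$.
\item[(b)] $\cR$ has open closure in $U_\Omega$.
\item[(c)] $\cR$ is dense in $U_\Sigma$ for some cofinite $\Sigma\subset\Omega$.
\item[(d)] The closure of $\cR$ in $U_S$ has an interior point for every nonempty finite $S\subset\Omega$.
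\item[(e)] The same holds for all nonempty finite subsets $S$ of some cofinite $\Sigma\subset\Omega$.
\item[(f)] $\cR$ is not thin.
\item[(g)] $\cR$ is Zariski dense in $U$.
\end{itemize}

\begin{theo}[Colliot-Th\'el\`ene]\label{main}
Let $k$ be a number field, and let $U$ and $W$ be smooth, geometrically integral $k$-varieties with $k$-points, with $\dim U\geq1$. Let $\pi:X\to U$ be an abelian scheme of positive relative dimension, and let $g:W\to X$ satisfy $(*)$. Then:
\begin{itemize}
\item[(i)] each of {\rm(1), (2), (3)} implies {\rm(d)};
\item[(ii)] each of {\rm(1), (2), (3), (4)} implies {\rm(e)};
\item[(iii)] {\rm(6)}, which holds if $X$ is $k$-rational, implies {\rm(a), (b), (d)};
\item[(iv)] each of {\rm(6), (7)} implies {\rm(b), (d)};
\item[(v)] each of {\rm(6), (7), (8)} implies {\rm(c), (e)};
\item[(vi)] {\rm(5)} implies {\rm(g)};
\item[(vii)] {\rm(5)} implies {\rm(f)} when $\psi:W\to U$ has geometrically integral generic fibre;
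\item[(viii)] {\rm(9)} implies {\rm(f), (g)}.
\end{itemize}
\end{theo}

\begin{proof}
By Proposition \ref{thin}, the set $W(k)\setminus\cS$ is thin.

\smallskip
(i), (ii). Take $\Sigma=\Omega$ under (1), (2) or (3), and take $\Sigma$ as in (WWA) under (4). By Lemma \ref{approx}, the closure of $\cS$ in $W_\Sigma$ is open and nonempty. For finite $S\subset\Sigma$, its projection $O\subset W_S$ is a nonempty open set contained in the closure of $\cS$. The dominant morphism $\psi$ is smooth on a dense open $W^\circ\subset W$. So $\psi(O\cap W^\circ_S)$ is a nonempty open subset of $U_S$, and it lies in the closure of $\cR$.

\smallskip
(iii), (iv), (v). Take $W=X$ and $g=\mathrm{id}$. Conclusions (d) and (e) come from (i) and (ii). Take $\Sigma=\Omega$ under (6) or (7), and take $\Sigma$ as in (WWA) under (8). Let $\sigma$ be the zero section, and denote closures in $X_\Sigma$ and $U_\Sigma$ by a bar. Lemma \ref{approx} gives $\overline{X(k)}=\overline{\cS}$, so $\pi(\overline{X(k)})\subset\overline{\cR}$. By continuity, $\sigma(\overline{\cR})\subset\overline{X(k)}$. Since $\pi\sigma=\mathrm{id}$, we obtain
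\begin{equation}\label{closure}
\overline{\cR}=\sigma^{-1}\bigl(\overline{X(k)}\bigr).
\end{equation}
Therefore (6) gives (a), hence (b); (7) gives (b); and (8) gives (c).

\smallskip
(vi), (vii), (viii). Under (5), the set $\cS$ is not thin. It is then Zariski dense in $W$, so $\cR\supset\psi(\cS)$ is Zariski dense in $U$. If the generic fibre of $\psi$ is geometrically integral, Lemma \ref{pullback} shows that $\cR$ is not thin. Taking $W=X$ gives (viii).
\end{proof}

For the first assertion of Theorem \ref{intro}, apply (vi) to an open subset $W$ of a projective space that dominates $X$. The other two assertions are contained in (viii) and (iii).

\begin{remas}\label{credits}
(i) The equality $\overline{X(k)}=\overline{\cS}$ in $X_\Sigma$ implies the same equality in $X_S$ for every $S\subset\Sigma$, so \eqref{closure} also holds in $U_S$. The conditions of openness and density at finite sets of places, which \cite{CT} lists along with (7) and (b), therefore pass from $X(k)$ to $\cR$ as well.

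(ii) Step 1 is the generic point idea of \cite[Lemme 3.1]{CT}, which is traced there to \cite{N}. The use of $(*)$ in place of the dominance of $g$ is credited there to a remark in \cite{HS}.

(iii) Using division covers to show that the kernel of specialization is divisible by a given integer is the method of N\'eron and Serre \cite[\S11.1]{SMW}. Feng and Wibmer \cite[\S2.3.3]{FW} give a variant that follows Serre. In Serre's proof, finite generation is used twice: to have finitely many covers, and to dispose of the divisible kernel. The contribution of this note is to replace these two uses by Step 2 and Lemma \ref{key}. The argument for that lemma is itself known in anabelian geometry, where it shows that subfields of $p$-adic fields are Kummer-faithful; see \cite[Remark 1.5.4]{Mo}.

(iv) Lemma \ref{pullback} is \cite[Lemme 2.1]{CT}. Lemma \ref{approx} goes back to Ekedahl and Colliot-Th\'el\`ene, and its deduction from Lang--Weil is in \cite[\S\S3.5--3.6]{SGT}. The count on the fibre square used here is familiar from the study of exceptional covers, and parallels the Cameron--Cohen bound for permutations without fixed points \cite{CC}.

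(v) Other methods give results that this one does not. Heights yield sharper information on the exceptional set in the specialization theorem \cite{Sil,Mas}. Multisections yield jumps by two on certain elliptic surfaces \cite{S,LS}, and jumps in families for which no suitable $W$ is known \cite{AS}.
\end{remas}

\section{Application}\label{appl}

The same argument proves the specialization theorem for any group of sections of finite rank, again without heights.

\begin{prop}[N\'eron]
Let $Y\to W$ be an abelian scheme over a smooth, geometrically integral $k$-variety of positive dimension, and let $\Lambda\subset Y(W)$ be a subgroup of finite rank. For $t\in W(k)$ outside a thin set, the map $\Lambda\to Y_t(k)$ is injective.
\end{prop}

\begin{proof}
Apply Steps 2 and 3 of the proof of Proposition \ref{thin} to $\Lambda\subset Y(W)$, with the rank of $\Lambda$ in place of $r+1$. They show that the kernel is torsion for $t$ outside a thin set. For $n\geq1$, a section of the finite \'etale scheme $Y[n]$ that vanishes at $t$ is zero, because $W$ is connected.
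\end{proof}

\end{document}
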